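# Privacy Without Bias: Resampling Smooth Models at a Bounded Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamath et al. proved that differentially private mean estimation cannot have both low bias and low error over arbitrary distributions, and found an exception for symmetric distributions. We show that smooth statistical models are an exception for every estimator at once. In such a model, a private algorithm can turn $m+k$ samples into a synthetic dataset whose joint law is within total variation distance $\gamma$ of $m$ independent samples from the same unknown distribution, with $k$ independent of $m$. Any non-private procedure can be run on this dataset unchanged. For $s$-Hölder log-densities on $[0,1]^d$, this is possible if and only if $s>d/2$, and we determine the optimal $k$ up to logarithmic factors.

For analytic parametric models, which may be skewed and heavy-tailed, $k=\mathrm{polylog}(m/\varepsilon\gamma)/\varepsilon^2$ suffices under pure privacy. For regular exponential families under approximate privacy, we remove the bias entirely. This includes Gaussian covariance estimation.

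## 1 Introduction

Statistical theory offers a large stock of unbiased estimators, exact tests and efficient procedures. Differential privacy (DP) [DMNS06] disturbs them all. The usual response is to redesign each procedure separately, and then to analyze the bias that clipping and noise have introduced.

Kamath, Mouzakis, Regehr, Singhal, Steinke and Ullman [KMR+23] showed that this bias can be unavoidable. Over distributions of bounded variance, an $\varepsilon$-DP mean estimator with $n$ samples and bias at most $\beta$ has mean squared error (MSE) $\Omega(1/n^2\varepsilon^2\beta^2)$. They asked which distributional assumptions escape this trilemma. They showed that symmetry does so for the mean, and conjectured that mild conditions would do so for the covariance.

In this work, we address the question for all statistics simultaneously. We ask for a private algorithm whose output is *distributed like a real dataset*. Every estimator then keeps its sampling distribution, and hence its bias. The only remaining cost of privacy is the number of samples lost. We show that this number is bounded for smooth models, including nonparametric ones, however large the dataset is.

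### 1.1 Differential Privacy and Resampling

**Definition 1.1 (Differential Privacy [DMNS06]).** An algorithm $M$ is $(\varepsilon,\delta)$-DP if $\Pr[M(x)\in E]\le e^\varepsilon\Pr[M(x')\in E]+\delta$ for all events $E$ and all datasets $x,x'$ that differ in one entry. We write $\varepsilon$-DP, or *pure* DP, when $\delta=0$.

**Definition 1.2 (Resampler).** Let $\mathcal P$ be a set of distributions on $\mathcal X$. An algorithm $M:\mathcal X^{m+k}\to\mathcal X^m$ is an *$(m,\gamma)$-resampler* for $\mathcal P$ with *overhead* $k$ if
$$\mathrm{TV}\big(M(P^{m+k}),\,P^m\big)\le\gamma\qquad\text{for all }P\in\mathcal P.$$
Here $M(P^n)$ is the law of the output on $n$ independent samples from $P$.

Equivalently, every $[0,1]$-valued statistic acquires bias at most $\gamma$ when computed on the output. Privacy is required on all datasets, whether or not the model is correct.

Throughout, $\varepsilon\in(0,1]$, $\gamma\in(0,\frac12]$, and sample spaces are standard Borel. The constants $c,C>0$, and those hidden by $O(\cdot)$, depend only on the model.

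### 1.2 Contributions

Our main result is that the overhead of private resampling is bounded under a general smoothness condition (Theorem 1.3, Section 2). For Hölder classes we find the exact smoothness threshold, and the tradeoff between $k$, $\gamma$ and $\varepsilon$ up to logarithms (Theorem 1.4, Sections 3 and 4).

We then show that bias $\beta$ costs only $\mathrm{polylog}(1/\beta)$ samples in analytic parametric models (Theorem 1.5, Section 3). Finally, we construct exactly unbiased estimators in exponential families (Theorem 1.7, Section 5).

### 1.3 Overview of Results

**Theorem 1.3 (Bounded Overhead).** Let $\lambda$ be a distribution on $\mathcal X$, let $\varphi$ be a bounded measurable map from $\mathcal X$ to a separable Hilbert space, and let $\mathcal E$ be a compact subset of that space. Let $\mathcal P$ consist of the distributions $P_\eta\propto e^{\langle\eta,\varphi\rangle}\lambda$ for $\eta\in\mathcal E$. For all $\varepsilon,\delta,\gamma>0$ there is a finite $k$ such that, for **every** $m$, the model $\mathcal P$ has an $(\varepsilon,\delta)$-DP $(m,\gamma)$-resampler with overhead $k$.

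The hypothesis covers log-densities in a Sobolev ball of order greater than $d/2$ on $[0,1]^d$, because this ball is compact in a slightly rougher Sobolev space with bounded point evaluations. It also covers models indexed by a cube in $\mathbb R^q$ whose log-likelihood ratios, as functions of the parameter, lie in a fixed Sobolev ball of order greater than $q/2$. In that case $\varphi(x)$ is the log-likelihood ratio function and $\eta$ is evaluation at the parameter.

Consider any decision problem on such a model with loss in $[0,1]$. Its private minimax risk with $n$ samples is at most its non-private minimax risk with $n-k$ samples, plus $\gamma$. A single release achieves this for all problems together.

**Nonparametric Models.** Fix $s,\Lambda>0$. Let $\mathcal H_s$ be the set of distributions on $[0,1]^d$ whose log-density has $C^s$ (Hölder) norm at most $\Lambda$. For $s>d/2$, define
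$$\kappa:=\big(\varepsilon^{4s}\gamma^{2d}\big)^{-1/(2s-d)}.$$

**Theorem 1.4 (Optimal Resampling of Hölder Densities).**

1. If $s>d/2$, then for every $m$ the model $\mathcal H_s$ has an $\varepsilon$-DP $(m,\gamma)$-resampler with overhead $O(\kappa\log^5(1/\varepsilon\gamma))$.
2. Let $\gamma\le c$ and $\delta\le c/\sqrt m$. If $s\le d/2$, or if $s>d/2$ and $m\le c\kappa$, then every $(\varepsilon,\delta)$-DP $(m,\gamma)$-resampler for $\mathcal H_s$ has overhead greater than $m$.

Thus the supremum over $m$ of the optimal overhead is $\widetilde\Theta(\kappa)$ when $s>d/2$, and is infinite otherwise. The upper bound uses pure DP, while the lower bound holds for approximate DP.

**Parametric Models.** Let $\Theta\subset\mathbb R^q$ be compact. Consider positive densities $p_\theta$, defined for $\theta$ in a neighborhood of $\Theta$, that are identifiable and have nonsingular Fisher information on $\Theta$. We call the model *analytic* if there are constants $\rho_0,C_0$ and a function $G$ such that, for every $\theta_0\in\Theta$:

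- for every $x$, the map $\theta\mapsto\log(p_\theta(x)/p_{\theta_0}(x))$ extends holomorphically to the closed polydisc of radius $\rho_0$ about $\theta_0$, and is bounded there by $G(x)$;
- $\mathbb E_{\theta_0}[e^{G/C_0}]\le2$.

Examples include the log-normal, Gamma, Cauchy and Student families.

**Theorem 1.5 (Resampling Analytic Models).** For every $m$, an analytic model has an $\varepsilon$-DP $(m,\gamma)$-resampler with overhead $O(\log^7(m/\varepsilon\gamma)/\varepsilon^2)$.

The factor $1/\varepsilon^2$ cannot be improved uniformly in $m$ (Section 4).

**Corollary 1.6 (Low Bias Is Cheap).** In an analytic model, let $h$ be an unbiased estimator that uses $m$ samples and satisfies $\mathbb E_\theta h^2\le1$ on $\Theta$. For every $\beta\in(0,1)$, there is an $\varepsilon$-DP estimator with bias at most $\beta$ and MSE at most $\mathrm{Var}_\theta(h)+\beta^2$ on $\Theta$. It uses $m+O(\log^7(m/\varepsilon\beta)/\varepsilon^2)$ samples.

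*Proof.* Clip $h$ to $[-B,B]$ with $B=2/\beta$. This adds bias at most $1/B$ and does not increase the squared error. Evaluate the result on the output of Theorem 1.5 with $\gamma=\beta^4/16$. This changes the mean by at most $2B\gamma$ and the MSE by at most $4B^2\gamma$. ∎

The $1/\beta^2$ of the trilemma has become a power of $\log(1/\beta)$, with no symmetry assumption.

**Exact Unbiasedness.** Pure DP rules out zero bias even for Gaussians [KMR+23], so we turn to $\delta>0$. Consider a minimal exponential family $P_\theta=e^{\langle\theta,T\rangle-\psi(\theta)}\lambda$, where $\theta$ ranges over the interior $\mathcal N\subseteq\mathbb R^q$ of the natural parameter set. We call it *regular* if one of the following holds:

- for some $j_0$, the sum $T(X_1)+\dots+T(X_{j_0})$ has a density that is bounded uniformly on compact subsets of $\mathcal N$;
- $T$ takes values in $\mathbb Z^q$, and the differences of its support points generate $\mathbb Z^q$.

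Examples include multivariate Gaussians with unknown mean and covariance, log-normals, Poissons and multinomials.

**Theorem 1.7 (Exactly Unbiased Private Estimation).** Fix a regular exponential family and a compact set $\Theta\subset\mathcal N$. Let $H>0$, $\delta\in(0,\frac12]$, and let $h:\mathcal X^m\to\mathbb R^p$ be any statistic. There is an $(\varepsilon,\delta)$-DP estimator $M$ that uses $m+O(\log^3(m/\varepsilon\delta\gamma)/\varepsilon^2)$ samples and satisfies:

1. $\mathbb E_\theta M=\mathbb E_\theta h$ at every $\theta\in\mathcal N$ where $h$ is integrable;
2. $\mathbb E_\theta\|M-\mathbb E_\theta h\|^2\le\mathbb E_\theta\|h-\mathbb E_\theta h\|^2+\gamma H^2$ at every $\theta\in\Theta$ where $\mathbb E_\theta\|h\|^4\le H^4$.

For $N(0,\Sigma)$ on $\mathbb R^d$, the same holds with $\Theta$ equal to the whole positive definite cone, using $m+d^2\,\mathrm{polylog}(dm/\varepsilon\delta\gamma)/\varepsilon^2$ samples, with absolute constants.

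Taking $h$ to be the sample covariance confirms the covariance conjecture of [KMR+23] for these families.

### 1.4 Our Techniques

**Bounded Overhead (§2).** We release a noisy sufficient statistic $y=\sum_i\Phi(X_i)+W$. We then draw a dataset from its conditional law given $y$, computed as if the data came from a pilot estimate $Q$. One might expect the pilot's error to be magnified by $m$, but it is not. The true distribution is an exponential tilt of $Q$, and if the *noise* were tilted by the same vector, the output would have law exactly $P^m$. The error is therefore the distance between the noise and its tilt, which does not involve $m$.

**Optimal Overhead (§3).** To do better, we actually tilt the noise, by rejection sampling. The ideal acceptance probability is an analytic function of an unknown mean. We estimate its Taylor polynomial without bias from a few batches of extra samples, so the error is exponentially small in the number of batches. For Hölder densities, we tilt the noise on $J$ coarse cubes, at a cost of $\widetilde O(J/\varepsilon^2)$ samples. Leaving the finer scales untilted costs error $O(J^{1/2-s/d}/\varepsilon)$.

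**Negative Results (§4).** A resampler must reproduce even perturbations that are too weak to detect. A private algorithm cannot do this for a perturbation spread over many more than $m\varepsilon^2$ cubes.

**Exact Unbiasedness (§5).** Redrawing $m$ samples given the sufficient statistic of $m+k$ samples is exact. We show that it is also private on typical data, and we repair the atypical case with a correction applied with probability $O(\delta)$.

### 1.5 Related Work

Besides [KMR+23], unbiased private estimation has been studied for means on bounded domains [NT24] and for functions of noisy releases [CDD+25, HIPS26]. Smith [Smi11] privatizes asymptotically normal estimators while preserving their limit law. Awan and Cai [AC20] produce synthetic data that asymptotically preserve an efficient estimator. Wasserman and Zhou [WZ10] study how well private synthetic data estimate a distribution. These guarantees concern a given statistic or loss, rather than the joint law of the dataset.

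Private sampling in total variation was introduced in [RSSS21]. It has been studied for discrete, product and Gaussian distributions [GHKM23, IKM25], including with many output samples [CN25, ZYE26]. We do not claim approximate resampling of Gaussians as new. To our knowledge, no earlier result gives an overhead independent of $m$ for general smooth models. For $d=1$, our threshold $s=1/2$ coincides with the one in Nussbaum's equivalence between density estimation and white noise [Nus96].

Several ingredients have precedents:

- Sampling confidential data given a noisy release is used in Bayesian inference [WM10, JAGR22].
- The closest relative of Lemma 2.1 that we know is approximate co-sufficient sampling [BJ22], which conditions on a perturbed estimator to build non-private tests.
- Our tilting step is a variant of a Bernoulli factory [NP05].
- Our lower bound adapts arguments from local privacy [DJW13, ENU20].
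- Section 5 combines data thinning [DNM+25], noiseless privacy [BBG+11], propose-test-release [DL09], and the name-and-shame correction of [KMR+23].

## 2 Resampling with Bounded Overhead

### 2.1 Lemmata

Let $\Phi:\mathcal X\to\mathbb R^D$ be bounded and measurable, and write $\Phi(z):=\sum_{i}\Phi(z_i)$ for $z\in\mathcal X^m$. Let $Q$ be a distribution on $\mathcal X$, and let $\nu$ be a bounded, positive probability density on $\mathbb R^D$. Define the Markov kernel
$$K(y,dz)\ \propto\ \nu(y-\Phi(z))\,Q^m(dz).$$
For $\Delta\in\mathbb R^D$, define the tilts $Q_\Delta\propto e^{\langle\Delta,\Phi\rangle}Q$ and $\nu_\Delta(w)\propto e^{\langle\Delta,w\rangle}\nu(w)$. We only use $\Delta$ for which the latter is integrable.

**Lemma 2.1 (Resampling Lemma).** Let $X\sim P^m$ and $W\sim\nu'$ be independent, and draw $Y$ from $K(\Phi(X)+W,\cdot)$. For every $\Delta$,
$$\mathrm{TV}(Y,P^m)\le\mathrm{TV}(\nu',\nu_\Delta)+2m\,\mathrm{TV}(P,Q_\Delta).$$

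*Proof.* First suppose that $P=Q_\Delta$ and $\nu'=\nu_\Delta$. The joint law of $X$ and $y=\Phi(X)+W$ is proportional to
$$e^{\langle\Delta,\Phi(z)\rangle}Q^m(dz)\cdot e^{\langle\Delta,\,y-\Phi(z)\rangle}\nu(y-\Phi(z))\,dy=e^{\langle\Delta,y\rangle}\,\nu(y-\Phi(z))\,Q^m(dz)\,dy.$$
The factor $e^{\langle\Delta,y\rangle}$ does not involve $z$. Hence $K(y,\cdot)$ is the conditional law of $X$ given $y$, and $Y\sim Q_\Delta^m$ exactly. The general case follows by data processing and the triangle inequality. ∎

The vector $\Delta$ appears only in the analysis, so it may depend on $P$. We will make the second term negligible by letting $D$ grow with $m$.

We use three standard estimates. If $P'\propto e^gP$ with $|g|\le t$, then $\mathrm{TV}(P,P')\le2t$. If $\nu=N(0,\sigma^2I)$, then $\mathrm{TV}(\nu,\nu_\Delta)\le\sigma\|\Delta\|_2/2$. If $\nu$ is a product of Laplace laws $\mathrm{Lap}(b_j)$, then $\mathrm{KL}(\nu\|\nu_\Delta)=-\sum_j\log(1-b_j^2\Delta_j^2)$, and Pinsker's inequality gives
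$$\mathrm{TV}(\nu,\nu_\Delta)^2\le\sum_jb_j^2\Delta_j^2\qquad\text{whenever the right side is at most }\tfrac12.\tag{1}$$

**Lemma 2.2 (Private Hypothesis Selection [BKSW19]).** Let $\mathcal Q$ be a finite set of distributions, one of which is within TV distance $\alpha$ of $P$. An $\varepsilon$-DP algorithm with $O\big(\log(|\mathcal Q|/\gamma)(\alpha^{-2}+(\alpha\varepsilon)^{-1})\big)$ samples from $P$ outputs, with probability at least $1-\gamma$, a member of $\mathcal Q$ within distance $4\alpha$ of $P$.

### 2.2 The Algorithm

**Algorithm 1 (Resampler).** Split the input into a *pilot* group, a *side* group, and a *main* group $X$ of size $m$.

1. Compute $Q$ from the pilot group.
2. Generate a noise vector $W$, using the side group and the output of Step 1.
3. Set $y=\Phi(X)+W$, and output $Y\sim K(y,\cdot)$.

The groups are disjoint. By post-processing, the algorithm is DP if three conditions hold:

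- Step 1 is DP in the pilot group.
- For each output of Step 1, the vector $W$ is DP in the side group.
- For each output of Step 1 and each side dataset, the vector $y$ is DP in the main group.

*Proof of Theorem 1.3.* Rescale so that $\|\varphi\|\le1$. The vectors $\eta$ for which $\langle\eta,\varphi\rangle$ is $\lambda$-a.e. constant form a closed subspace. Projecting $\mathcal E$ onto its orthogonal complement does not change the model, so we may assume that $\eta\mapsto P_\eta$ is injective. This map is continuous in TV on a compact set, so its inverse is uniformly continuous.

Let $\sigma=2\sqrt{2\log(1.25/\delta)}/\varepsilon$. Apply Lemma 2.2 to a fine enough finite net of $\mathcal P$. With probability at least $1-\gamma/4$, it returns $\hat\eta\in\mathcal E$ with $\|\hat\eta-\eta\|\le\gamma/2\sigma$. The number $k$ of samples it needs does not depend on $m$. Set $Q=P_{\hat\eta}$.

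By compactness, there is a finite-rank orthogonal projection $\Pi$ with $\|\eta'-\Pi\eta'\|\le\gamma/16m$ for all $\eta'\in\mathcal E$. Run Algorithm 1 with $\Phi=\Pi\varphi$, an empty side group, and $W\sim\nu=N(0,\sigma^2I)$. Step 3 is the Gaussian mechanism with sensitivity $2$, so the algorithm is $(\varepsilon,\delta)$-DP.

Condition on a successful pilot and take $\Delta=\Pi(\eta-\hat\eta)$. Then $\mathrm{TV}(\nu,\nu_\Delta)\le\gamma/4$ and $\mathrm{TV}(P_\eta,Q_\Delta)\le\gamma/4m$. By Lemma 2.1, the total error, including pilot failure, is at most $\gamma/4+\gamma/4+\gamma/2$. ∎

## 3 Optimal Resampling via Noise Tilting

### 3.1 Tilting the Noise

The next lemma tilts Laplace noise by an analytic function of an unknown mean $v$, given only bounded unbiased estimates of $v$. Properties (a) and (b) will protect the main group and the side group, respectively.

**Lemma 3.1 (Tilting Lemma).** Let $q,D,L$ be positive integers, and let $A,b,\rho>0$ satisfy $\rho AbL\le1$. Put $r=\rho/20q$ and $\nu=\mathrm{Lap}(b)^{\otimes D}$. Let $\zeta$ be a holomorphic $\mathbb C^D$-valued map on the closed polydisc $\{z\in\mathbb C^q:\|z\|_\infty\le\rho\}$ that is real at real points and satisfies $\|\zeta(z)\|_1\le A\|z\|_\infty$.

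There is an algorithm $\mathsf{Tilt}$ that takes an array $u=(u_{t,l,j})\in[-r,r]^{L\times q\times L}$ and outputs a vector with density $p_u$ on $\mathbb R^D$, such that:

- (a) $|\log p_u(w)-\log p_u(w')|\le2\|w-w'\|_1/b$;
- (b) $|\log p_u(w)-\log p_{u'}(w)|\le4\|u-u'\|_1/\rho$;
- (c) if the entries of $u$ are independent with $\mathbb Eu_{t,l,j}=v_l$, then the output is within TV distance $C\sqrt De^{-L/2}$ of $\nu_{\zeta(v)}$, where $C$ is absolute.

*Proof.* Let $\bar w$ be $w$ with each coordinate clipped to $[-bL,bL]$. Expand
$$F_w(z):=\exp\Big(\sum_i\zeta_i(z)\bar w_i\Big)=\sum_\alpha F_{w,\alpha}z^\alpha.$$
The exponent has modulus at most $1$ on the polydisc, and $F_{w,0}=1$. Cauchy's estimates, applied to $F_w$ and to $F_w-F_{w'}$, give
$$|F_{w,\alpha}|\le e\rho^{-|\alpha|},\qquad|F_{w,\alpha}-F_{w',\alpha}|\le e\rho^{-|\alpha|}\,\|w-w'\|_\infty/bL.$$
For $t\le L$, define
$$\pi_t(w):=\frac12\sum_{|\alpha|\le L}F_{w,\alpha}\prod_{l=1}^q\prod_{j=1}^{\alpha_l}u_{t,l,j}.$$
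Since $\sum_{\alpha\ne0}(r/\rho)^{|\alpha|}\le\sum_{j\ge1}20^{-j}=1/19$, we have
$$\pi_t(w)\in[0.42,\,0.58],\qquad|\pi_t(w)-\pi_t(w')|\le\frac{e}{38}\cdot\frac{\|w-w'\|_\infty}{bL}.$$
Changing one entry $u_{t,l,j}$ by an amount $a$ changes $\pi_t(w)$ by at most $\frac e2\cdot\frac{20}{19}\cdot|a|/\rho$.

For $t=1,\dots,L$, the algorithm draws $W_t\sim\nu$ and accepts it with probability $\pi_t(W_t)$. It outputs the first accepted draw, or a fresh draw from $\nu$ if there is none. Thus
$$p_u(w)=\nu(w)\Big(\sum_{t\le L}c_t\pi_t(w)+c_{L+1}\Big),\qquad c_t=\prod_{t'<t}\int(1-\pi_{t'})\,d\nu.$$
Both $\log\nu$ and $\log\pi_t$ are $1/b$-Lipschitz in $\ell_1$, which proves (a). Changing an entry of trial $t$ by $a$ multiplies $\pi_t$ and $1-\pi_t$ by factors within $e^{\pm4|a|/\rho}$. Each summand involves trial $t$ at most once, which proves (b).

For (c), independence gives $\bar\pi(w):=\mathbb E\pi_t(w)=\frac12\sum_{|\alpha|\le L}F_{w,\alpha}v^\alpha$. This is within $20^{-L}$ of $\frac12e^{\langle\Delta,\bar w\rangle}$, where $\Delta=\zeta(v)$. The trials are i.i.d., so the output is within distance $0.58^L$ of the law proportional to $\bar\pi\nu$.

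We have $\|\Delta\|_1\le1/20b$, so $\int e^{2\langle\Delta,w\rangle}d\nu\le2$. Also $\nu(w\ne\bar w)\le De^{-L}$. By Cauchy–Schwarz,
$$\int\big|2\bar\pi(w)-e^{\langle\Delta,w\rangle}\big|\,d\nu\le C\sqrt De^{-L/2}.$$
Since $\int e^{\langle\Delta,w\rangle}d\nu\ge1$, normalizing proves (c). ∎

### 3.2 Hölder Densities

*Proof of Theorem 1.4, Part 1.* Let $f$ be the log-density of $P\in\mathcal H_s$.

**Local polynomials.** Let $\phi:[0,1]^d\to[0,1]^q$ list the monomials of degree less than $s$. A dyadic cube has *level* $i$ if its side is $2^{-i}$. For such a cube $I$, let $\phi_I$ be $\phi$ rescaled to $I$ and extended by zero.

Taylor expansion on each cube of level $i$ gives a function $f_i=\sum_I\langle\theta_I,\phi_I\rangle$ with $\|f-f_i\|_\infty\le C2^{-is}$. All the vectors $\theta_I$ lie in a fixed compact set $\Theta_0$.

Define $\Psi(\theta):=\int_{[0,1]^d}\phi\,e^{\langle\theta,\phi\rangle}$. This is the gradient of an analytic function with positive definite Hessian, so it has a real-analytic inverse $\eta$ on its open image. By compactness, there are constants $\rho_0>0$ and $A\ge1$ such that $\eta$ extends holomorphically to the polydisc of radius $\rho_0$ about each point of $\Psi(\Theta_0)$, and is $A$-Lipschitz there from $\ell_\infty$ to $\ell_1$.

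**Parameters.** Let $C_1,C_2$ be large constants. Let $i_0$ be the least level for which $J:=2^{i_0d}$ satisfies $J^{2s/d-1}\ge C_1/(\varepsilon\gamma)^2$. We call the $J$ cubes of this level *coarse*. Put
$$\tau=J^{-s/d},\quad L=\lceil2\log(J/\tau)\rceil,\quad b=\frac{8q}\varepsilon,\quad\rho=\min\Big\{\rho_0,\frac1{AbL}\Big\},\quad r=\frac\rho{20q},\quad N=\Big\lceil\frac{C_2JL}{r^2}\Big\rceil.$$
Then
$$Je^{-L/2}\le\tau\le\frac{\varepsilon\gamma}{\sqrt{C_1J}}.\tag{2}$$
Since $L=O(\log J)$ and $r\asymp\varepsilon/L$, taking $C_1$ large makes $\tau/r$ as small as we wish.

Choose $i_1>i_0$ with $m2^{-i_1s}\le\tau$. Let $\Phi$ concatenate $\phi_I$ over all cubes of levels $i_0,\dots,i_1$. Let $\nu$ be a product of Laplace laws, with scale $b$ at level $i_0$ and scale
$$b_i=C\,2^{(2s-d)(i-i_0)/4}/\varepsilon$$
at level $i>i_0$. Here $C$ is chosen so that $\sum_{i>i_0}2q/b_i\le\varepsilon/2$.

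**Step 1.** For each coarse cube, let $\mu_I:=J\,\mathbb E_P\phi_I(X)$. Then $\|\mu_I-\Psi(\theta_I)\|_\infty\le C\tau$.

Using $N$ pilot samples, add $\mathrm{Lap}(2q/\varepsilon)$ to every coordinate of every sum $\sum_i\phi_I(X_i)$, and multiply by $J/N$. Let $\hat\mu_I$ be an $\ell_\infty$-nearest point of $\Psi(\Theta_0)$ to the result. This step is $\varepsilon$-DP.

Each coordinate of $J\phi_I(X)$ is bounded by $J$ and has variance $O(J)$. Bernstein's inequality and the Laplace tail bound show that, except with probability $CJe^{-L}$, we have $\|\hat\mu_I-\mu_I\|_\infty\le r/2$ for all $I$. Let $Q$ have density proportional to $\exp\sum_I\langle\eta(\hat\mu_I),\phi_I\rangle$.

**Step 2.** Divide the side group into $qL^2$ blocks of size $2N$, indexed by $(t,l,j)$. From each block keep the first $\min\{\mathrm{Poisson}(N),2N\}$ samples, with independent Poisson variables. For each coarse cube $I$, define
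$$u^I_{t,l,j}:=\mathrm{clip}_{[-r,r]}\Big(\frac JN\sum_{x\text{ kept from block }(t,l,j)}\phi_{I,l}(x)-\hat\mu_{I,l}\Big).$$
Generate the coordinates of $W$ belonging to $I$ by running $\mathsf{Tilt}$ on $u^I$ with $\zeta_I(z)=\eta(\hat\mu_I+z)-\eta(\hat\mu_I)$. Draw the coordinates at finer levels from their untilted Laplace laws.

**Privacy.** Fix the Poisson variables. Replacing a side sample changes at most two entries of the arrays, each by at most $J/N$. By Lemma 3.1(b), the privacy loss is at most $8J/N\rho\le\varepsilon$.

Replacing a main sample changes $\Phi(X)$ by at most $2q$ in $\ell_1$ at each level. By Lemma 3.1(a), the privacy loss is at most $4q/b+\sum_{i>i_0}2q/b_i\le\varepsilon$.

**Accuracy.** Condition on a successful pilot. Removing the caps on the Poisson variables changes the output law by at most $qL^2e^{-N/3}=O(\tau)$. Without the caps, all the entries $u^I_{t,l,j}$ are independent, including across cubes.

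Let $v_{I,l}=\mathbb Eu^I_{t,l,j}$. Each rescaled Poisson sum has mean $\mu_{I,l}$ and variance at most $1$. By Bernstein's inequality, it deviates from its mean by more than $r/2$ with probability at most $e^{-L}$. Cauchy–Schwarz then shows that clipping shifts its mean by at most $e^{-L/2}\le\tau$. Therefore $\|\hat\mu_I+v_I-\Psi(\theta_I)\|_\infty\le C\tau$, and
$$\tilde f:=\sum_{I\text{ coarse}}\langle\eta(\hat\mu_I+v_I),\phi_I\rangle\qquad\text{satisfies}\qquad\|\tilde f-f\|_\infty\le C\tau.$$

We now choose $\Delta$:

- on each coarse cube $I$, it equals $\zeta_I(v_I)$;
- at level $i_0+1$, it lists the coefficients of $f_{i_0+1}-\tilde f$;
- at each level $i>i_0+1$, it lists the coefficients of $f_i-f_{i-1}$.

The sum telescopes, so $Q_\Delta\propto e^{f_{i_1}}$ and $m\,\mathrm{TV}(P,Q_\Delta)\le C\tau$.

By Lemma 3.1(c), the coarse noise is within distance $CJe^{-L/2}\le C\tau$ of the corresponding marginal of $\nu_\Delta$. By equivalence of norms on polynomials of bounded degree, the entries of $\Delta$ at level $i>i_0$ are $O(2^{-is})$. By (1), the squared distance for the fine noise is at most
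$$C\sum_{i>i_0}2^{id}\,b_i^2\,2^{-2is}\le\frac{C}{\varepsilon^2}J^{1-2s/d}\sum_{j\ge1}2^{-(2s-d)j/2}\le\frac{C\gamma^2}{C_1}.$$
Lemma 2.1 and (2) bound the total error by $O(\gamma/\sqrt{C_1})$, which is at most $\gamma$ for large $C_1$.

The overhead is $N(1+2qL^2)=O(JL^5/\varepsilon^2)$. Finally, $J/\varepsilon^2=O(\kappa)$ and $L=O(\log(1/\varepsilon\gamma))$. ∎

### 3.3 Analytic Models

*Proof of Theorem 1.5.* Let $L=\lceil C_1\log(m/\varepsilon\gamma)\rceil$ for a large constant $C_1$, and let $\theta$ be the true parameter.

**Charts.** Fix $\theta_0\in\Theta$, and write $\ell(z,x)$ for the holomorphic extension of $\log(p_z(x)/p_{\theta_0}(x))$. Schwarz's lemma gives $|\ell(z,x)|\le G(x)\|z-\theta_0\|_\infty/\rho_0$. Hence, for bounded $g:\mathcal X\to\mathbb R^q$, the map $\mu(z)=\mathbb E_{\theta_0}[g\,e^{\ell(z,\cdot)}]$ is holomorphic near $\theta_0$. It equals $\mathbb E_zg$ for real $z$.

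Take $g$ to be the score at $\theta_0$, truncated at a high level. The Jacobian of $\mu$ at $\theta_0$ is then close to the Fisher information, so it is invertible. Thus there are a closed cube $U$ centered at $\theta_0$ and a radius $\rho_1>0$ with the following property. The local inverse $\vartheta$ of $\mu$ is holomorphic and Lipschitz on the polydisc of radius $\rho_1$ about each point of $\mu(U)$, and takes values within $\rho_0/4$ of $\theta_0$.

Finitely many of the concentric open cubes of half the size cover $\Theta$. By identifiability and compactness, closeness in TV implies closeness of parameters. So Lemma 2.2, with $O(L/\varepsilon)$ samples, selects a chart with $\theta\in U$, except with probability $e^{-L}$. We work in the selected chart.

**Features.** Expand $\ell(z,x)=\sum_{\alpha\ne0}c_\alpha(x)(z-\theta_0)^\alpha$, where $|c_\alpha(x)|\le G(x)\rho_0^{-|\alpha|}$. For $1\le|\alpha|\le L$, define
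$$\Phi_\alpha(x)=c_\alpha(x)\,(\rho_0/2)^{|\alpha|}\,\mathbf 1[G(x)\le L],\qquad\eta_\alpha(z)=\big(2(z-\theta_0)/\rho_0\big)^\alpha.$$
Then $D\le(L+1)^q$ and $\|\Phi(x)\|_1\le2^qL$. On $\|z-\theta_0\|_\infty\le\rho_0/4$, the map $\eta$ is Lipschitz into $\ell_1$ with a constant independent of $L$.

Let $\tilde P_z\propto e^{\langle\eta(z),\Phi\rangle}\mathbf 1[G\le L]\,P_{\theta_0}$. Bounding the tail of $G$ and the tail of the Taylor series gives, for real $z$ in this region,
$$\mathrm{TV}(P_\theta,\tilde P_z)\le2e^{-L/C_0}+CL\big(2^{-L}+\|z-\theta\|_\infty\big).\tag{3}$$

**The algorithm.** Let $A$ be a Lipschitz constant for $\eta\circ\vartheta$. Set
$$b=2^{q+2}L/\varepsilon,\quad\rho=\min\{\rho_1,1/AbL\},\quad r=\rho/20q,\quad N=\lceil C_2L/r^2\rceil=O(L^5/\varepsilon^2).$$
Apply the Laplace mechanism to the mean of $g$ over $N$ further pilot samples, and project onto $\mu(U)$. The result $\hat\mu$ is within $r/2$ of $\mu(\theta)$, except with probability $Ce^{-L}$. Set $Q=\tilde P_{\vartheta(\hat\mu)}$.

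Divide the side group into $qL^2$ blocks of size $N$. Let $u_{t,l,j}$ be the mean of $g_l-\hat\mu_l$ over block $(t,l,j)$, clipped to $[-r,r]$. Generate $W$ by $\mathsf{Tilt}$ with $\zeta(z)=\eta(\vartheta(\hat\mu+z))-\eta(\vartheta(\hat\mu))$.

**Analysis.** Lemma 3.1 bounds the privacy loss by $C/N\rho\le\varepsilon$ for a side sample, and by $2\cdot2^{q+1}L/b=\varepsilon$ for a main sample.

Condition on a successful pilot, and let $v_l=\mathbb Eu_{t,l,j}$. Hoeffding's inequality gives $\|\hat\mu+v-\mu(\theta)\|_\infty\le Ce^{-L}$. Hence $\theta'=\vartheta(\hat\mu+v)$ is within $Ce^{-L}$ of $\theta$, and $Q_{\zeta(v)}=\tilde P_{\theta'}$. Lemma 2.1, Lemma 3.1(c) and (3) bound the total error by $Cme^{-cL}\le\gamma$. The overhead is $O(L^2N)=O(L^7/\varepsilon^2)$. ∎

## 4 Negative Results

We first bound how much of a random perturbation a private algorithm can pass on to its output.

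**Lemma 4.1.** Let $g$ be a random function with $|g|\le a\le1$ and $\int g\,dP_0=0$, and let $P_g=(1+g)P_0$. Suppose that $\mathbb E_g(\int gu\,dP_0)^2\le\omega^2$ for every fixed function $u$ with $|u|\le1$. If $M$ is $(\varepsilon,\delta)$-DP, then
$$\mathbb E_g\,\mathrm{TV}\big(M(P_g^n),M(P_0^n)\big)\le n\big(\varepsilon\omega\,e^{na^2/2}+\delta a\big).$$

*Proof.* Let $H_i$ be the output law when the first $i$ samples come from $P_g$ and the rest from $P_0$. Fix all samples except the $i$th, and let $R_x$ be the output law when the $i$th sample is $x$.

Fix a point $x_0$, and clip the density of $R_x$ with respect to $R_{x_0}$ to $[e^{-\varepsilon},e^\varepsilon]$. By privacy,
$$R_x=(1+u(x,\cdot))R_{x_0}+E_x,\qquad|u|\le2\varepsilon,\qquad\|E_x\|_1\le2\delta.$$
Put $Z_g=\prod_{j<i}(1+g(x_j))$. Since $g$ has mean zero,
$$\|H_i-H_{i-1}\|_1\le\mathbb E\Big[Z_g\Big|\int g(x)u(x,y)\,P_0(dx)\Big|\Big]+2\delta a.$$
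Here the other samples are drawn from $P_0$ and $y\sim R_{x_0}$, so neither depends on $g$. Average over $g$ and apply Cauchy–Schwarz, using $\mathbb EZ_g^2\le e^{na^2}$. The first term is at most $2\varepsilon\omega e^{na^2/2}$. Summing over $i$ and halving proves the lemma. ∎

*Proof of Theorem 1.4, Part 2.* Let $P_0$ be uniform. Fix a nonzero smooth function $\chi$, compactly supported in the open unit cube, with $\int\chi=0$ and $|\chi|\le1$. Split $[0,1]^d$ into $J$ congruent cubes, and let $\chi_I$ be $\chi$ rescaled to the cube $I$. Put $g=a\sum_I\pm\chi_I$, with independent uniform signs.

If $a\le c_0J^{-s/d}$ for a small constant $c_0$, then $P_g\in\mathcal H_s$. Also $\mathbb E_g(\int gu)^2=a^2\sum_I(\int\chi_Iu)^2\le a^2/J$, so Lemma 4.1 applies with $\omega=a/\sqrt J$.

Suppose that $\sqrt m\,a\le1$. Under $P_0^m$, the variable $Z=\prod_{i\le m}(1+g(X_i))-1$ satisfies $\|Z\|_2\ge c\sqrt m\,a$. The partial products form a martingale, and their fourth moments are at most $(1+11a^2)^m\le e^{11}$. Burkholder's inequality therefore gives $\|Z\|_4\le C\sqrt m\,a$. By Hölder's inequality,
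$$\mathrm{TV}(P_g^m,P_0^m)=\tfrac12\|Z\|_1\ge\frac{\|Z\|_2^3}{2\|Z\|_4^2}\ge c_1\sqrt m\,a.$$

Set $a=4\gamma/(c_1\sqrt m)$, which is admissible for small $\gamma$. Take $J$ as large as allowed, so that $J\ge c(m/\gamma^2)^{d/2s}$.

Suppose $M$ is a resampler that uses $n\le2m$ samples. For every $g$, its output laws under $P_g$ and $P_0$ are at distance at least $4\gamma-2\gamma=c_1\sqrt m\,a/2$. Lemma 4.1 then gives
$$c_1/4\le\sqrt m\,\big(e\,\varepsilon/\sqrt J+\delta\big).$$
If $\delta\le c_1/8\sqrt m$, this forces $J\le Cm\varepsilon^2$, and hence
$$(m/\gamma^2)^{d/2s}\le Cm\varepsilon^2.$$
For $s\le d/2$, the left side is at least $m/\gamma^2$, which is a contradiction for small $\gamma$. For $s>d/2$, the inequality rearranges to $m\ge c'\kappa$. Taking $c<c'$ completes the proof. ∎

**Parametric Models.** Consider an analytic model in which $\Theta$ has nonempty interior, and let $\gamma\le1/10$ and $\delta\le\varepsilon$. For large $m$, two parameters at distance $C/\sqrt m$ satisfy $\mathrm{TV}(P^m,P'^m)\ge1/2$ and $\mathrm{TV}(P,P')=O(1/\sqrt m)$.

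Datasets of size $n\le2m$ from these two laws can be coupled to differ in $O(\sqrt m)$ entries on average. So the output laws of an $(\varepsilon,\delta)$-DP algorithm are at distance $O(\varepsilon\sqrt m)$, whereas a resampler needs distance at least $3/10$. Thus, for small $\varepsilon$, the overhead exceeds $m$ when $m=\lfloor c/\varepsilon^2\rfloor$.

## 5 Exactly Unbiased Estimators

### 5.1 Lemmata

The first lemma reduces exact unbiasedness to a coupling between a private algorithm and an exact one.

**Lemma 5.1 (Exact Correction).** Let $Y$ and $Y^*$ be two $\mathcal X^m$-valued outputs of a randomized algorithm, and let $\tau=(\gamma\delta/20)^2$. Suppose that:

- $Y$ alone is $(\varepsilon,\delta/2)$-DP;
- $Y^*\sim P_\theta^m$ for all $\theta\in\mathcal N$;
- $\Pr_\theta[Y\ne Y^*]\le\tau$ for all $\theta\in\Theta$.

Then some $(\varepsilon,\delta)$-DP estimator on the same input satisfies both conclusions of Theorem 1.7.

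*Proof.* Let $\bar h$ be the projection of $h$ onto the ball of radius $B=H\tau^{-1/4}$. Let $Z=h(Y^*)-\bar h(Y)$, and draw an independent $\xi\sim\mathrm{Bernoulli}(\delta/2)$. Output
$$M=\bar h(Y)+\frac{2\xi}\delta Z=h(Y^*)+\Big(\frac{2\xi}\delta-1\Big)Z.$$
With probability $1-\delta/2$ the output is $\bar h(Y)$, so $M$ is $(\varepsilon,\delta)$-DP.

The second expression shows that $\mathbb EM=\mathbb Eh$, and that the variance of $M$ exceeds that of $h$ by at most $(2/\delta)\,\mathbb E\|Z\|^2$. Finally,
$$\|Z\|\le\|h(Y^*)\|^2/B+2B\cdot\mathbf 1[Y\ne Y^*].$$
Hence $\mathbb E\|Z\|^2\le2H^4/B^2+8B^2\tau=10H^2\sqrt\tau=\gamma\delta H^2/2$. ∎

**Lemma 5.2 (Gated Release, after [DL09]).** Let $\mathrm{sc}(x)$ be a score of sensitivity $V$. Suppose that an algorithm $R$ satisfies the $(\varepsilon,\delta)$-DP inequality for all neighbors $(x,x')$ with $\mathrm{sc}(x)\ge-V\log(1/\delta)/\varepsilon$. Output $R(x)$ if $\mathrm{sc}(x)+\mathrm{Lap}(V/\varepsilon)\ge0$, and output a fixed value otherwise. This algorithm is $(2\varepsilon,\delta)$-DP.

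*Proof.* The probability of each branch changes by a factor of at most $e^\varepsilon$ between neighbors. If the score condition holds, combine this with the hypothesis on $R$. Otherwise the first branch has probability at most $\delta$. ∎

We also use the classical saddlepoint approximation. After reparametrizing, assume that $\lambda=P_0$ with $0\in\mathcal N$. Let $f_j$ be the continuous density, or the mass function, of $T(X_1)+\dots+T(X_j)$ under $\lambda$. In the continuous case it exists for $j\ge2j_0$; in the lattice case set $j_0=1$. Let $\psi^*$ be the convex conjugate of $\psi$.

**Lemma 5.3 (Saddlepoint Approximation [BC79, Jen95]).** In a regular family, uniformly for $s/j$ in a compact subset of $\nabla\psi(\mathcal N)$, and with $s\in\mathbb Z^q$ in the lattice case,
$$\log f_j(s)=-j\psi^*(s/j)-\tfrac q2\log(2\pi j)+\tfrac12\log\det\nabla^2\psi^*(s/j)+O(j^{-1/2}).$$

This is the local central limit theorem at the mean, applied under the parameter whose mean is $s/j$.

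### 5.2 Regular Exponential Families

*Proof of Theorem 1.7, general case.* We may assume that $m\ge2j_0$, by producing extra samples and discarding them. Let
$$L=\lceil C_1\log(m/\varepsilon\delta\gamma)\rceil,\qquad k=\lceil C_2L^3/\varepsilon^2\rceil,\qquad n=m+k.$$
Write $T(z)=\sum_iT(z_i)$. Define the *thinning kernel*
$$K(t,dz)=\frac{f_k(t-T(z))}{f_n(t)}\,\lambda^m(dz),$$
with an arbitrary value where $f_n(t)=0$. For every $\theta$, this is the conditional law of the first $m$ samples given that all $n$ statistics sum to $t$. So $Y^*\sim K(T(X),\cdot)$ has law $P_\theta^m$ for all $\theta\in\mathcal N$.

Let $\mathcal M_j$ be the closed $jr_0$-neighborhood of $\nabla\psi(\Theta)$, where $r_0$ is small enough that $\mathcal M_4\subset\nabla\psi(\mathcal N)$.

**Thinning is private in the bulk.** Let $t/n\in\mathcal M_2$ and $\|v\|\le2L$, with $t,v\in\mathbb Z^q$ in the lattice case. Draw $Z\sim K(t,\cdot)$, and put $S=t-T(Z)$.

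Let $p_j$ be the density of the sum of $j$ statistics under the parameter whose mean is $t/n$. Then $S$ has density $p_k(s)p_m(t-s)/p_n(t)$. Regularity gives $p_m\le C$, and Lemma 5.3 gives $p_n(t)\ge cn^{-q/2}$. So the density of $S$ is at most $Cn^{q/2}p_k$. A Chernoff bound under $p_k$ now shows that
$$\|S/k-t/n\|\le C\sqrt{L/k}$$
except with probability $e^{-L}$.

On this event, Lemma 5.3 and Taylor's theorem show that the privacy loss between $K(t,\cdot)$ and $K(t+v,\cdot)$ is
$$\log\frac{f_k(S)}{f_k(S+v)}-\log\frac{f_n(t)}{f_n(t+v)}=\big\langle v,\nabla\psi^*(S/k)-\nabla\psi^*(t/n)\big\rangle+O\Big(\frac{L^2}k+\frac1{\sqrt k}\Big).$$
This is $O(\sqrt{L^3/k})$, which is at most $\varepsilon/2$ for large $C_2$. Hence, for every event $E$,
$$K(t,E)\le e^{\varepsilon/2}K(t+v,E)+e^{-L}.$$

**The private output.** Fix a support point $x_0$ with $\|T(x_0)\|\le L$. Replace each sample with $\|T(x_i)\|>L$ by $x_0$, and let $\tilde t$ be the resulting sum. It has sensitivity $2L$.

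Apply Lemma 5.2 with parameters $(\varepsilon/2,e^{-L})$, the algorithm $K(\tilde t,\cdot)$, and the score
$$r_0-\mathrm{dist}\big(\tilde t/n,\nabla\psi(\Theta)\big).$$
The score has sensitivity $2L/n$, and $4L^2/n\varepsilon\le r_0$. So the score condition of the lemma implies $\tilde t/n\in\mathcal M_2$. The resulting output $Y$ is $(\varepsilon,\delta/2)$-DP.

Use the same draw for $Y$ and $Y^*$ when no sample is replaced and the gate opens. For $\theta\in\Theta$, the statistic $T$ has uniformly exponential tails. Hence
$$\Pr[Y\ne Y^*]\le Cne^{-cL}+Ce^{-cn}+e^{-cn\varepsilon/L}\le\tau$$
for large $C_1$. Lemma 5.1 completes the proof. ∎

### 5.3 Gaussian Covariance

*Proof of Theorem 1.7, Gaussian case.* We may assume that $m\ge d$. Let
$$L=\lceil C_1\log(dm/\varepsilon\delta\gamma)\rceil,\qquad V=C(d+L),\qquad k=\lceil C_2V^2L/\varepsilon^2\rceil,\qquad n=m+k.$$

Ashtiani and Liaw [AL22] give an $(\varepsilon,\delta/2)$-DP algorithm that uses $d^2\,\mathrm{polylog}(d/\varepsilon\delta\tau)/\varepsilon$ samples and, with probability at least $1-\tau/2$, finds a matrix $A$ with $\frac12I\preceq A\Sigma A^\top\preceq2I$. Run it on a separate group, and take $A=I$ if it returns no invertible matrix. Apply $A$ to the other $n$ samples, and apply $A^{-1}$ to the outputs.

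Thinning given $S=\sum_iX_iX_i^\top$ produces an exact $Y^*$ for every $A$ and $\Sigma$. For the private output $Y$, set to zero every sample with squared norm above $V$, and let $S$ be the resulting matrix. Gate the thinning kernel with the score $\lambda_{\min}(S)-n/4$, which has sensitivity $V$.

Standard Gaussian tail bounds give $\Pr[Y\ne Y^*]\le\tau$. By Lemmas 5.1 and 5.2, it remains to compare $K(S,\cdot)$ with $K(S\pm xx^\top,\cdot)$ when $S\succeq nI/16$ and $\|x\|^2\le V$. Replacing a sample consists of two such steps.

Let $S_k=S-T(Z)$ for $Z\sim K(S,\cdot)$. Put $a=x^\top S^{-1}x\le16V/n$ and $\beta=a/(x^\top S_k^{-1}x)$. The matrix $S^{-1/2}S_kS^{-1/2}$ has the orthogonally invariant matrix Beta law with parameters $(k/2,m/2)$. By [Mui82, Theorem 3.3.3], $\beta\sim\mathrm{Beta}(\frac{k-d+1}2,\frac m2)$. Hence, except with probability $e^{-L}$,
$$\beta=\frac{k-d+1}{n-d+1}\Big(1+O\big(\sqrt{L/k}\big)\Big).$$

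Since $f_j(S)\propto\det(S)^{(j-d-1)/2}e^{-\mathrm{tr}(S)/2}$, the privacy loss is
$$\frac{n-d-1}2\log(1\pm a)-\frac{k-d-1}2\log\Big(1\pm\frac a\beta\Big)=O\Big(V\sqrt{\frac Lk}+\frac{V^2}k\Big).$$
This is at most $\varepsilon/4$ for large $C_2$. Two steps therefore satisfy the hypothesis of Lemma 5.2 with parameters $(\varepsilon/2,\,3e^{-L})$, and $Y$ is $(\varepsilon,\delta/2)$-DP. ∎

## Discussion and Future Work

The trilemma of [KMR+23] concerns distributions with no structure beyond moment bounds. When the likelihood is smooth enough, privacy costs an additive number of samples, and it distorts the sampling distribution of every statistic by an arbitrarily small amount.

Our results are information-theoretic. We do not analyze the time needed to sample from the kernels $K$. Apart from the Gaussian case, we also do not track how the constants depend on the dimension. Both questions matter for practical use.

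Theorem 1.4 leaves a gap of $\log^5(1/\varepsilon\gamma)$, and we do not know the optimal power of the logarithm in Theorem 1.5. Theorem 1.3 is a sufficient condition, whose smoothness threshold is sharp on the Hölder scale. Characterizing bounded overhead for arbitrary models remains open.
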